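\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\PP{\mathcal P}
\newcommand\eps{\varepsilon}

\title{Star forests of low average degree without independent transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a graph whose vertices are divided into blocks, an independent transversal is a choice of pairwise non-adjacent vertices, one from each block. By a theorem of Wanless and Wood, there is one whenever all blocks have size at least $t$ and average degree at most $t/4$. Groenland, Kaiser, Treffers and Wales showed that the constant $1/4$ cannot be raised, even for forests. We prove their theorem by a single application of the pigeonhole principle. For every $t$, we cut a disjoint union of stars into blocks of size $t$ and average degree at most $t/4+1$, so that the leaves of each star stay together and there are more blocks than stars. The same count proves the hypergraph version.
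\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

All graphs considered here are finite and simple. Suppose that the vertex set of a graph $G$ is equipped with a partition $\PP$, whose members we call \emph{blocks}. If no block has fewer than $t$ vertices, then $\PP$ is \emph{$t$-thick}. A \emph{transversal} is a set made up of one vertex from each block, and it is \emph{independent} if it spans no edge. We write $d(B)$ for the number of edges leaving a block $B$. The largest of the ratios $d(B)/|B|$ is the \emph{maximum block average degree}.

The search for degree conditions that force an independent transversal goes back to the work of Bollob\'as, Erd\H{o}s and Szemer\'edi~\cite{BES75}. For $t$-thick partitions, Haxell~\cite{H01} proved that maximum degree at most $t/2$ is enough, and examples of Szab\'o and Tardos~\cite{ST06} show that her bound is sharp. Wanless and Wood obtained the following counterpart for average degree.

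\begin{theorem}[\cite{WW22}]\label{t:ww}
Every $t$-thick vertex partition of a graph with maximum block average degree at most $t/4$ has an independent transversal.
\end{theorem}

They asked whether a larger constant than $1/4$ would do, as did Kang and Kelly~\cite{KK22}. Groenland, Kaiser, Treffers and Wales gave a negative answer.

\begin{theorem}[\cite{GKTW23}, Theorem 3]\label{t:gktw}
Let $\eps>0$. If $t$ is large enough, then some forest has a $t$-thick vertex partition which has no independent transversal and whose maximum block average degree is at most $(\frac14+\eps)t$.
\end{theorem}

The proof in~\cite{GKTW23} builds a sequence of forests, each from private copies of the one before. An induction shows that more and more vertices of the newest block lie in no independent transversal, and a lemma supplies suitable parameters. Remark~5 of that paper shortens the lemma by taking consecutive integers as the parameters.

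Haxell and Wdowinski~\cite{HW24a} later determined the trade-off between maximum degree and maximum block average degree. Their examples come from iterating a lemma that merges two graphs without independent transversals, a method developed further in~\cite{HW24b}. Most recently, Song and Wang~\cite{SW26} defined a rooted tree recursively, formed a hypergraph whose vertices are the edges of this tree, and found a hyperedge in each transversal by following the transversal from the root to a leaf. They assume uniformity at least three, but their argument also works for graphs, where it gives the shortest earlier proof of Theorem~\ref{t:gktw} known to us.

Each of these arguments gives the example a recursive structure and then works through that structure one step at a time. We show that neither stage is needed. It is enough to say how many stars of each size to take, and to compare the number of stars with the number of blocks.

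\begin{theorem}\label{t:main}
For every integer $t\geq1$, there is a disjoint union of stars with a partition into blocks of size $t$ which has maximum block average degree at most $\frac t4+1$ and no independent transversal.
\end{theorem}

Theorem~\ref{t:gktw} follows for all $t\geq1/\eps$. Our contribution is the proof. The forests turn out to be those of~\cite[Remark~5]{GKTW23}, and the degree estimate is essentially the one given there. Comparing blocks with components is also an old device: it shows that $n-1$ disjoint complete $n$-partite graphs, with their natural partition into $n$ blocks, have no independent transversal. Examples of that kind serve as building blocks for the iterative constructions in~\cite[Section~3.1]{HW24b} and~\cite{W24}. Here the comparison is applied to the whole forest at once.

Section~\ref{sec:forests} contains the proof of Theorem~\ref{t:main}, which uses none of the results above. Section~\ref{sec:hypergraphs} carries the count over to hypergraphs, and Section~\ref{sec:concl} closes with a remark and a problem.

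\section{Low average degree star forests}
\label{sec:forests}

A \emph{$k$-star} consists of a vertex called its \emph{centre}, joined to $k$ further vertices called its \emph{leaves}. In particular, a $1$-star has one centre and one leaf. The idea is to keep the leaves of each star in one block, so that an independent transversal can visit each star only once.

\subsection{The construction}
\label{subsec:construction}
Put $m_k=t!/(t-k)!$ for $0\leq k\leq t$. Let $F$ be the forest consisting of $m_k$ disjoint $k$-stars for each $k=1,\dots,t$. For each $k=0,\dots,t$, form $m_k$ blocks of \emph{type $k$}, each consisting of
\begin{itemize}
\item the $k$ leaves of one $k$-star (nothing if $k=0$), and
\item $t-k$ centres of $(k+1)$-stars (nothing if $k=t$).
\end{itemize}
For $k<t$, the blocks of type $k$ require $(t-k)m_k=m_{k+1}$ centres in total, which is exactly the number of $(k+1)$-stars. Handing out the leaf sets and the centres in any order therefore gives a partition $\PP$ of $V(F)$ into blocks of size $t$. Figure~\ref{fig:1} shows the case $t=2$.

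\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
  \foreach \x/\k in {0/2,2/1,4/0,6/1,8/2}{
    \draw[rounded corners,gray] (\x-0.4,-0.4) rectangle (\x+0.4,1.4);
    \node at (\x,-0.8) {\small type $\k$};
  }
  \draw[thick] (0,0)--(2,0)--(0,1);
  \draw[thick] (2,1)--(4,1);
  \draw[thick] (4,0)--(6,0);
  \draw[thick] (8,0)--(6,1)--(8,1);
  \foreach \x/\y in {2/0,4/0,4/1,6/1}
    \filldraw (\x,\y) circle (3pt);
  \foreach \x/\y in {0/0,0/1,2/1,6/0,8/0,8/1}
    \filldraw[fill=white] (\x,\y) circle (3pt);
\end{tikzpicture}
\caption{For $t=2$ there are five blocks and four stars. Centres are black and leaves are white.}
\label{fig:1}
\end{figure}

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{t:main}]
There are $m_0+m_1+\dots+m_t$ blocks but only $m_1+\dots+m_t$ stars, so every transversal of $\PP$ contains two vertices of the same star. They are not both leaves, since the leaves of a star share a block. Hence they are adjacent, and the transversal is not independent.

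A block $B$ of type $k$ has $k$ vertices of degree $1$ and $t-k$ vertices of degree $k+1$, so
\[
d(B)\leq k+(t-k)(k+1)=t+k(t-k)\leq t+\frac{t^2}4=\Bigl(\frac t4+1\Bigr)|B|.\qedhere
\]
\end{proof}

\begin{remark}
To compare with~\cite{GKTW23}, run the recursion of that paper with the parameters $0,1,\dots,t$. Its heavy and light vertices are our centres and leaves, and its blocks of grade $j$ are our blocks of type $t+1-j$. The recursion records which block is attached to which, and the count makes no use of this information.
\end{remark}

\section{Extension to hypergraphs}
\label{sec:hypergraphs}

In an $r$-uniform hypergraph, a transversal is independent if it contains no edge. Write $c_r=(r-1)^{r-1}/r^r$ for the maximum of $x^{r-1}(1-x)$ on $[0,1]$. Wanless and Wood~\cite{WW22} proved that a $t$-thick partition has an independent transversal if every block $B$ meets at most $c_rt^{r-1}|B|$ edges. The constant $c_r$ is optimal by~\cite[Theorem~9]{GKTW23}, where examples with any number $n>t^{C(\eps,r)}$ of blocks are given. We recover this by the same count, followed by a standard blow-up. The statement can also be deduced from the construction in~\cite{SW26}, which is blown up there in the same way.

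\begin{theorem}\label{t:hypergraphs}
For every $r\geq2$ and $\eps>0$, there is an $n_0$ such that the following holds for all sufficiently large $t$ and all $n\geq n_0$. Some $r$-uniform hypergraph has a $t$-thick partition into $n$ blocks, each meeting at most $(c_r+\eps)t^r$ edges, with no independent transversal.
\end{theorem}

\begin{proof}
Fix an integer $s\geq 1$ with $s^{r-1}+c_r(s+1)^r\leq(c_r+\eps/2)s^r$. We first find an example with blocks of size $s$. A \emph{$k$-star} now means a complete $r$-partite $r$-uniform hypergraph in which one class is a single vertex, the \emph{centre}, and the other $r-1$ classes, the \emph{leaf classes}, have size $k$.

Put $b_k=(r-1)^k\,s!/(s-k)!$ for $0\leq k\leq s$, and take $b_k/(r-1)$ disjoint $k$-stars for each $k=1,\dots,s$. The $k$-stars have $b_k$ leaf classes in total, and for $k<s$ the $(k+1)$-stars have $(s-k)b_k$ centres. We can therefore partition the vertices into $b_k$ blocks of type $k$ for $k=0,\dots,s$, each consisting of one leaf class of size $k$ (nothing if $k=0$) and $s-k$ centres of $(k+1)$-stars.

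If there are $N$ stars, then there are $n_0=b_0+\dots+b_s=1+(r-1)N$ blocks. So every transversal contains $r$ vertices of one star. As each class lies within a block, these vertices come from different classes and form an edge. Taking $x=(k+1)/(s+1)$ in the definition of $c_r$, we see that the number of edges meeting a block of type $k$ is
\[
k^{r-1}+(s-k)(k+1)^{r-1}\leq s^{r-1}+c_r(s+1)^r\leq(c_r+\eps/2)s^r.
\]

Now replace each vertex by $q=\lceil t/s\rceil$ copies in the same block, and each edge by the $q^r$ edges formed from one copy of each of its vertices. An independent transversal would project to one of the original hypergraph, so there is none. Each block has size $sq\geq t$, and for large $t$ the number of edges meeting it is at most
\[
(c_r+\eps/2)(sq)^r\leq(c_r+\eps/2)(t+s)^r\leq(c_r+\eps)t^r.
\]
Finally, add $n-n_0$ blocks, each consisting of $t$ isolated vertices.
\end{proof}

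\section{Conclusion}
\label{sec:concl}

\subsection{Number of blocks}
The partition in Section~\ref{subsec:construction} has more than $t!$ blocks. For fixed $\eps$, polynomially many suffice if we skip some star sizes, as in~\cite{GKTW23}. Let $t\geq1/\eps$, put $g=\lfloor\eps t\rfloor$ and $\ell=\lceil t/g\rceil\leq\lceil2/\eps\rceil$, and let $k_i=\min\{ig,t\}$ for $0\leq i\leq\ell$. Set $M_i=\prod_{j<i}(t-k_j)$, and take $M_i$ stars with $k_i$ leaves for each $i\geq1$. For each $i\geq0$, form $M_i$ blocks, each from the leaves of one $k_i$-star (nothing if $i=0$) and $t-k_i$ centres of stars of the next size. Again there is one more block than there are stars, so there is no independent transversal. There are at most $(\ell+1)t^\ell$ blocks, and each satisfies
\[
d(B)\leq k_i+(t-k_i)(k_i+g)\leq\frac{t^2}4+gt\leq\Bigl(\frac14+\eps\Bigr)t^2.
\]

\subsection{The additive constant}
Theorems~\ref{t:ww} and~\ref{t:main} place the threshold for the maximum block average degree between $\frac t4$ and $\frac t4+1$. We do not know where in this interval it lies.

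\begin{problem}
Let $c<1$ and let $t$ be sufficiently large. Does every $t$-thick vertex partition of a graph with maximum block average degree at most $\frac t4+c$ have an independent transversal?
\end{problem}

\begin{thebibliography}{10}

\bibitem{BES75}
B.~Bollob\'as, P.~Erd\H{o}s and E.~Szemer\'edi.
On complete subgraphs of $r$-chromatic graphs.
\emph{Discrete Math.} 13 (1975), 97--107.

\bibitem{GKTW23}
C.~Groenland, T.~Kaiser, O.~Treffers and M.~Wales.
Graphs of low average degree without independent transversals.
\emph{J. Graph Theory} 102 (2023), 374--387. arXiv:2106.15175.

\bibitem{H01}
P.~E. Haxell.
A note on vertex list colouring.
\emph{Combin. Probab. Comput.} 10 (2001), 345--347.

\bibitem{HW24b}
P.~Haxell and R.~Wdowinski.
Constructing graphs with no independent transversals.
\emph{Electron. J. Combin.} 31(2) (2024), P2.39. arXiv:2309.12150.

\bibitem{HW24a}
P.~Haxell and R.~Wdowinski.
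Degree criteria and stability for independent transversals.
\emph{J. Graph Theory} 106 (2024). arXiv:2305.10595.

\bibitem{KK22}
R.~J. Kang and T.~Kelly.
Colorings, transversals, and local sparsity.
\emph{Random Structures Algorithms} 61 (2022). arXiv:2003.05233.

\bibitem{SW26}
X.~Song and X.~Wang.
Hypergraphs of low degree without independent transversals.
arXiv:2610.22993, 2026.

\bibitem{ST06}
T.~Szab\'o and G.~Tardos.
Extremal problems for transversals in graphs with bounded degree.
\emph{Combinatorica} 26 (2006), 333--351.

\bibitem{WW22}
I.~M. Wanless and D.~R. Wood.
A general framework for hypergraph coloring.
\emph{SIAM J. Discrete Math.} 36 (2022), 1663--1677.

\bibitem{W24}
R.~Wdowinski.
Bounded degree graphs and hypergraphs with no full rainbow matchings.
arXiv:2401.06029, 2024.

\end{thebibliography}

\end{document}
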